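\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tO}{\tilde{\Omega}}
\newcommand{\uO}{\underline{\Omega}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the Du Bois complex of toric face rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ambro's theorem that $h$-differentials compute the
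Deligne--Du Bois complex of a variety with weakly toroidal singularities.
The squaring map of the torus takes the place of toric resolutions and of
Danilov's vanishing theorem.
\end{abstract}

\maketitle


\section*{Introduction}


Toric face rings supply test cases for singularities which need not be normal
or irreducible. They are obtained by gluing semigroup rings along the cones of
a fan~\cite{IR07}. The reader may keep in mind
\begin{itemize}
\item the pinch point $(xy^2=z^2)\subset \C^3$, and
\item the normal crossings $(z_1\cdots z_q=0)\subset \C^{d+1}$.
\end{itemize}
Both are mapped to themselves when all coordinates are squared. Every toric
face ring has such an endomorphism, and we use it here to compute the
Deligne--Du Bois complex. Following Ambro~\cite{Am17}, we call a weakly normal
variety {\em weakly toroidal} if spectra of toric face rings serve as its local
analytic models.

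The Deligne--Du Bois complex of a variety $X$ is
$(\uO^*_X,F)=R\epsilon_*(\Omega^*_{X_\bullet},F)$, where
$\epsilon\colon X_\bullet\to X$ is a smooth simplicial resolution and $F$ is the
naive filtration on $X_\bullet$~\cite{Del74,DB81}. Up to a shift, its graded
pieces are the complexes $\uO^p_X=R\epsilon_*\Omega^p_{X_\bullet}$, and
$\tO^p_X=h^0(\uO^p_X)$ is the sheaf of $h$-differentials of Huber and
J\"order~\cite{HJ14}. The sheaves $h^i(\uO^p_X)$ with $i>0$ are known to be zero
in the following classical cases:
\begin{itemize}
\item quotient singularities and normal crossings~\cite{Stee77,DB81};
\item normal toric varieties (\cite{Dan91}, \cite[V.4]{GNPP88},
\cite[Theorem 4.1]{CHWW09});
\item invariant closed subvarieties of normal toric varieties~\cite{Ish85}.
\end{itemize}
Ambro established this vanishing for weakly toroidal singularities, and obtained:

\begin{thm}[{\cite[Theorem 0.1]{Am17}}]\label{main}
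Suppose the variety $X/\C$ is weakly toroidal.
\begin{itemize}
\item[a)] The canonical map $(\tO^*_X,F_{naive})\to (\uO^*_X,F)$, which is
functorial in $X$, is a filtered quasi-isomorphism.
\item[b)] $\cO_X=\tO^0_X\simeq \uO^0_X$, so the singularities of $X$ are Du Bois.
\item[c)] If $X$ is proper, the spectral sequence of the naive filtration
$$
E_1^{pq}=H^q(X,\tO^p_X)\Longrightarrow H^{p+q}(X^{an},\C)
$$
degenerates at $E_1$, and the filtration on its limit is the Hodge filtration.
\end{itemize}
\end{thm}

The proof in~\cite{Am17} describes the weakly normal toric face rings, defines
forms on them combinatorially, and constructs compatible pullbacks of these
forms to all smooth varieties. It then passes to the normalization and to a
toric resolution, where the vanishing is supplied by a theorem of
Danilov~\cite[Proposition 1.8]{Dan91}.

We give a proof with none of these steps. Let $X$ be an affine torus embedding,
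normal or not, with boundary $\partial X\ne\emptyset$. Let $H$ be a higher
cohomology module of the Du Bois complex of $(X,\partial X)$. A one-parameter
subgroup which pushes $X$ into $\partial X$ assigns a positive degree to each
nonzero element of $H$. By induction, these degrees are bounded. But the squaring
map acts injectively on $H$ and doubles degrees, so $H=0$. A toric face ring is
then treated one orbit at a time. Besides the general properties of
$h$-differentials listed in Section 1, we quote only Artin approximation and,
for c), the degeneration theorem of Deligne and Du Bois, as does~\cite{Am17}.

Proving vanishing by means of an endomorphism which acts injectively is a known
method. Fujino~\cite{Fuj07} applies it to the multiplication maps of toric
varieties, and Matsuzawa and Yoshikawa~\cite{MY26} to relative Du Bois complexes
on projective space. The closest work is that of Kawakami, Witaszek and
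Yoshikawa~\cite[Theorem 3.1]{KWY26}. They consider a normal affine $X$ with a
finite surjective endomorphism, contracting along a totally invariant closed
subset $Z$ of codimension at least two which contains the singular locus. They
deduce the vanishing for $X$ from the vanishing for $Z$, by combining Kim's
trace map~\cite{Kim25} with relative Serre vanishing on a log resolution.
In our argument, working relative to the boundary makes normality unnecessary,
and the degree count replaces both the log resolution and the vanishing theorem.
The use of the pair $(X,\partial X)$ comes from~\cite{Dan91,Am17}.

Section 1 contains two formal lemmas on the cohomology of pairs, and Section 2
fixes the toric notation. The vanishing is proved in Section 3, and
Theorem~\ref{main} in Section 4. These two sections end with complements, not
needed for Theorem~\ref{main}, which recover Ambro's formula for $\tO^p_X$ and
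his theorem for pairs.


\section{Preliminary}


The ground field $k$ is algebraically closed, of characteristic zero. Schemes
are separated and of finite type over $k$, and a variety is a reduced scheme.
A {\em pair} $(X,Y)$ is a variety together with a closed subvariety, possibly
empty.


\subsection{The $h$-topology~\cite{HJ14}}

Zariski open covers and proper surjective morphisms are coverings in the
$h$-topology. By Hironaka's theorem, every scheme is therefore covered by a
smooth affine variety. Let $\Omega^p_h$ be the $h$-sheaf associated to K\"ahler
$p$-forms. We use three standard facts.
\begin{itemize}
\item[(H1)] If $X$ is smooth, $H^i_h(X,\Omega^p_h)=H^i(X,\Omega^p_X)$
\cite[Corollary 6.5]{HJ14}.
\item[(H2)] The sheaves $h^i(\uO^p_X)$ are coherent and commute with \'etale base
change. If $X$ is affine, $\Gamma(X,h^i(\uO^p_X))=H^i_h(X,\Omega^p_h)$.
\item[(H3)] $\tO^0_X$ is the structure sheaf of the seminormalization of
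$X$~\cite[Proposition 4.5]{HJ14}. As the characteristic is zero, this means that
$\cO_X=\tO^0_X$ if and only if $X$ is weakly normal.
\end{itemize}
To see (H2), compute $\uO^p_X$ on a smooth proper hypercovering. The first
assertion follows from properness and flat base change. The second follows from
(H1), because a proper hypercovering is an $h$-hypercovering
(see~\cite[Sections 6, 7]{HJ14}).


\subsection{Cohomology of pairs}

Fix $p\ge 0$. For an $h$-sheaf of $k$-vector spaces $\cF$, put
$\cF(X,Y)=\Ker(\cF(X)\to \cF(Y))$. Choose an injective resolution
$\Omega^p_h\to I^*$, and set
$$
H^i(X,Y)=H^i(I^*(X,Y)),\qquad H^i(X)=H^i(X,\emptyset)=H^i_h(X,\Omega^p_h).
$$
These spaces are contravariant for morphisms of pairs. The restriction
$I^n(X)\to I^n(Y)$ is onto, since the sheaf freely generated by $Y$ is a subsheaf
of the one freely generated by $X$. So closed subvarieties
$Y\subseteq Z\subseteq X$ give an exact sequence
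\begin{equation}\label{les}
\cdots\to H^i(X,Z)\to H^i(X,Y)\to H^i(Z,Y)\to H^{i+1}(X,Z)\to\cdots .
\end{equation}
We may equally compute on the site of schemes over $X$, where $\Omega^p_h$ is a
sheaf of $\cO(X)$-modules. Hence \eqref{les} is a sequence of $\cO(X)$-modules,
and pullbacks satisfy $f^*(g\alpha)=f^*g\cdot f^*\alpha$. From (H2) and the
sequence for $\emptyset\subseteq Y\subseteq X$ we get:
\begin{itemize}
\item[(H4)] If $X$ is affine, the $\cO(X)$-module $H^i(X,Y)$ is finitely
generated. Its localization at $g\in \cO(X)$ is $H^i(D(g),Y\cap D(g))$.
\end{itemize}

The first lemma is a form of Galois excision; compare~\cite[Section 3.3]{CD19},
and \cite[5.12]{DB81}, \cite[Theorem 1.1]{Kim25} for $Y=\emptyset$.

\begin{lem}\label{desc}
Let $(X,Y)$ be a pair, $f\colon X'\to X$ a proper morphism of varieties, and
$Y'=f^{-1}(Y)_{red}$. Let a finite group $G$ act on $X'$ over $X$, so that
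the fiber over each closed point of $X\setminus Y$ consists of exactly one orbit.
Then $f^*\colon H^i(X,Y)\to H^i(X',Y')^G$ is an isomorphism for all $i$.
\end{lem}

\begin{proof}
Taking $G$-invariants is exact, so it is enough to prove that
$\cF(X,Y)\to \cF(X',Y')^G$ is bijective for every $h$-sheaf $\cF$. It is
injective because $X'\sqcup Y\to X$ is a covering. Let $v\in \cF(X',Y')^G$.
The scheme $X'\times_XX'$ is covered by finitely many closed subschemes, namely
$Y'\times_YY'$ and the graphs of the elements of $G$. On each of them the two
pullbacks of $v$ agree. Moreover $v$ vanishes on $X'\times_XY$, which is covered
by $Y'$. Therefore the section $(v,0)$ on $X'\sqcup Y$ descends to $X$.
\end{proof}

\begin{lem}\label{poly}
Let $\beta\in H^i(X\times\A^1,Y\times \A^1)$. For $t\in k$, let
$\beta_t\in H^i(X,Y)$ be its restriction to $X\times\{t\}$. Then $\beta_t$ is a
polynomial in $t$, with coefficients in $H^i(X,Y)$.
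\end{lem}

\begin{proof}
Choose $h$-hypercoverings $X_\bullet\to X$ and $Y_\bullet\to Y$ by smooth affine
varieties, with a morphism $Y_\bullet\to X_\bullet$ over the inclusion (by the
usual inductive construction, cf.~\cite[6.2]{Del74}). By (H1), their components
have no higher cohomology. So $H^*(X,Y)$ is computed by the shifted cone with
terms $C^n=\Omega^p(X_n)\oplus\Omega^p(Y_{n-1})$, and the same holds after
multiplying all varieties by $\A^1$. Represent $\beta$ by a cocycle, that is by
a $p$-form on $(X_i\sqcup Y_{i-1})\times\A^1$. Its restriction to the fiber over
$t$ is a finite sum $\sum_j t^jb_j$, with $b_j\in C^i$ independent of $t$. This
sum is a cocycle for every $t\in k$, hence so is each $b_j$.
\end{proof}


\section{Toric face rings}


\subsection{Affine torus embeddings}\label{emb}

Let $M$ be a lattice. Let $S\subseteq M$ be the semigroup (with zero) generated
by $s_1,\ldots,s_r$, and suppose $S-S=M$. Put $X=\Spec k[S]$ and
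$u=s_1+\cdots+s_r$. The torus $T=\Spec k[M]$ acts on $X$, and is identified with
the open set $D(\chi^u)$. The {\em boundary} $\partial X=X\setminus T$ is the
zero locus of $\chi^u$. We need two kinds of endomorphisms of $(X,\partial X)$.

For $n\ge 1$, define $\varphi_n\colon X\to X$ by $\varphi_n^*\chi^s=\chi^{ns}$.
This morphism is finite, and $\varphi_n^{-1}(\partial X)=\partial X$ as sets. It
is invariant under the $n$-torsion subgroup $T[n]$, and its fibers over closed
points of $T$ are orbits of $T[n]$.

Let $\lambda\colon M\to \Z$ be a nonzero linear form, nonnegative on $S$. Such a
form exists if $S\ne M$. Indeed, if $S$ generates $M_\R$ as a cone, each $s\in S$
has $-ns\in S$ for some $n\ge 1$, and so $-s\in S$. Define
$$
a\colon X\times\A^1\to X,\qquad a^*\chi^s=t^{\lambda(s)}\chi^s,
$$
and write $a_t=a(\cdot,t)$. Since $\lambda(u)>0$, the morphism $a$ sends both
$\partial X\times\A^1$ and $X\times\{0\}$ into $\partial X$. On monomials we
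check that $a_1$ is the identity and
\begin{equation}\label{comm}
\varphi_2\circ a_t=a_{t^2}\circ\varphi_2 .
\end{equation}


\subsection{Monoidal complexes~\cite{IR07}}

Let $\Delta$ be a finite fan of rational polyhedral cones in $M_\R$, not
necessarily pointed. A {\em monoidal complex} $\cM$ on $\Delta$ assigns to each
$\sigma\in\Delta$ a finitely generated semigroup $S_\sigma\subseteq M$ spanning
the cone $\sigma$, so that $S_\tau=S_\sigma\cap\tau$ for each face
$\tau\prec\sigma$. The {\em toric face ring} $k[\cM]$ has basis $\chi^s$,
$s\in\cup_\sigma S_\sigma$. Two monomials multiply as usual if their exponents
lie in a common $S_\sigma$, and have product zero if not.

The variety $X=\Spec k[\cM]$ is the union of the closed subvarieties
$X_\sigma=\Spec k[S_\sigma]$. Each $X_\sigma$ is an embedding, as
in~\ref{emb}, of the torus $O_\sigma=\Spec k[\Lambda_\sigma]$, where
$\Lambda_\sigma=S_\sigma-S_\sigma$. The $O_\sigma$ are the orbits of $\Spec k[M]$
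on $X$, and $X_\sigma=\sqcup_{\tau\prec\sigma}O_\tau$. An invariant closed
subvariety of $X$ is thus defined by restricting $\cM$ to a subfan.


\section{Vanishing on the spectrum of a toric face ring}


We begin with $X=\Spec k[S]$ as in~\ref{emb}. Let $i\ge 0$ and
$H=H^i(X,\partial X)$. The lemmas of Section 1 give:
\begin{itemize}
\item[(A)] $\varphi_n^*\colon H\to H$ is injective, with image $H^{T[n]}$.
\item[(B)] For each $\lambda$ as in~\ref{emb} and each $\alpha\in H$, the function
$P_\alpha(t)=a_t^*\alpha$ is a polynomial in $t$, with $P_\alpha(1)=\alpha$ and
$P_\alpha(0)=0$.
\end{itemize}
Indeed, (A) is Lemma~\ref{desc} for $\varphi_n$. For (B), apply Lemma~\ref{poly}
to $a^*\alpha$, and note that $a_0$ factors through the pair
$(\partial X,\partial X)$, whose cohomology is zero. (This use of $a$ is familiar
in $K$-theory as the Swan--Weibel homotopy trick.)

\begin{prop}\label{key}
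$H^i(X,\partial X)=0$ for $i>0$.
\end{prop}

\begin{proof}
We use induction on the number of generators $s_j$ which are not invertible in
$S$. If there are none, then $X=T$ is smooth and affine, $\partial X=\emptyset$,
and (H1) applies. Otherwise, choose $\lambda$ as in~\ref{emb}.

We claim that the degrees of the polynomials $P_\alpha$ $(\alpha\in H)$ are
bounded. If $\lambda(s_j)>0$, then $s_j$ is not invertible. Adding $-s_j$ to the
generators, we see that the inductive hypothesis applies to
$D(\chi^{s_j})=\Spec k[S+\Z s_j]$. By (H4), a power of $\chi^{s_j}$ annihilates
$H$. It follows that there is an integer $N$ such that $\chi^sH=0$ for all
$s\in S$ with $\lambda(s)>N$. Let $\alpha_1,\ldots,\alpha_e$ generate the module
$H$. As a vector space, $H$ is spanned by the $\chi^s\alpha_l$ with
$\lambda(s)\le N$, and
$$
P_{\chi^s\alpha_l}(t)=t^{\lambda(s)}\chi^sP_{\alpha_l}(t).
$$
So $\deg P_\alpha\le N+\max_l\deg P_{\alpha_l}$ for every $\alpha$, as claimed.

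Suppose $H\ne 0$, and take $\alpha\ne 0$ with $d=\deg P_\alpha$ maximal. By (B),
$P_\alpha$ is not constant, so $d>0$. By \eqref{comm},
$$
P_{\varphi_2^*\alpha}(t)=\varphi_2^*\bigl(P_\alpha(t^2)\bigr).
$$
By (A), this polynomial has degree $2d>d$, a contradiction.
\end{proof}

\begin{thm}\label{van}
Let $X=\Spec k[\cM]$, and let $Y\subseteq X$ be an invariant closed subvariety,
possibly empty. Then $H^i(X,Y)=0$ for $i>0$. In particular, $h^i(\uO^p_X)=0$ for
$i>0$.
\end{thm}

\begin{proof}
We use induction on the number of orbits in $X\setminus Y$, the case $X=Y$ being
trivial. Choose a maximal cone $\sigma$ with $O_\sigma\not\subseteq Y$. Then
$Z=X\setminus O_\sigma$ is closed and invariant, contains $Y$, and meets
$X_\sigma$ in $\partial X_\sigma$. Lemma~\ref{desc}, for the inclusion
$X_\sigma\subseteq X$ and the trivial group, gives
\begin{equation}\label{exc}
H^i(X,Z)\simeq H^i(X_\sigma,\partial X_\sigma)\qquad (i\ge 0).
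\end{equation}
For $i>0$, this space is zero by Proposition~\ref{key}, and $H^i(Z,Y)=0$ by
induction. Hence $H^i(X,Y)=0$ by \eqref{les}. The last assertion follows from (H2).
\end{proof}


\subsection{The explicit formula}

Properties (A) and (B) also determine the cohomology in degree zero. Identify
$V_\sigma=k\otimes_\Z\Lambda_\sigma$ with the space of invariant $1$-forms on
$O_\sigma$, by $m\mapsto d\chi^m/\chi^m$.

\begin{prop}\label{formula}
For $X=\Spec k[\cM]$, we have
$$
\Gamma(X,\tO^p_X)=\bigoplus_{\sigma\in\Delta}\
\bigoplus_{m\in\Lambda_\sigma\cap\relint\sigma}\chi^m\cdot\wedge^pV_\sigma .
$$
An element $\chi^m\eta$ of the summand $(\sigma,m)$ restricts on the orbit
$O_\rho$ to the form $\chi^m\eta$ if $\sigma\prec\rho$, and to zero otherwise.
\end{prop}

\begin{proof}
We first show that $H=H^0(X_\sigma,\partial X_\sigma)$ is the inner sum. Use the
notation of~\ref{emb} for $S=S_\sigma$, so that $T=O_\sigma$. A desingularization
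of $X_\sigma$ is an $h$-covering, so $H$ embeds in $\Omega^p(T)$. It is stable
under $T$, hence spanned by forms $\omega=\chi^m\eta$ with $m\in\Lambda_\sigma$
and $0\ne\eta\in\wedge^pV_\sigma$. For such a form,
$P_\omega(t)=t^{\lambda(m)}\omega$ when $t\ne 0$. By (B), $\lambda(m)>0$ for every
$\lambda$ as in~\ref{emb}, that is $m\in\relint\sigma$.

Conversely, let $m\in\Lambda_\sigma\cap\relint\sigma$ and
$\eta\in\wedge^pV_\sigma$. By (H4), $\chi^{lu}\eta\in H$ for some $l\ge 1$. As $m$
is a combination of all the $s_j$ with positive rational coefficients,
$nm\in lu+S$ for some $n\ge 1$. Then $\varphi_n^*(\chi^m\eta)=n^p\chi^{nm}\eta$
lies in $H^{T[n]}$, which is $\varphi_n^*H$ by (A). Since $\varphi_n^*$ is
injective on $\Omega^p(T)$, we get $\chi^m\eta\in H$.

The subring $k[S_\sigma]\subseteq k[\cM]$ defines a retraction
$r_\sigma\colon X\to X_\sigma$. If $\sigma\prec\rho$, it induces the homomorphism
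$O_\rho\to O_\sigma$ dual to $\Lambda_\sigma\subseteq\Lambda_\rho$. If not, it
sends $X_\rho$ into $\partial X_\sigma$. So it remains to see that
$$
\textstyle\sum_\sigma r_\sigma^*\colon
\bigoplus_\sigma H^0(X_\sigma,\partial X_\sigma)\to H^0(X)
$$
is bijective. Let $\sigma$ be maximal and $Z=X\setminus O_\sigma$. By \eqref{exc},
$r_\sigma^*$ identifies the summand of $\sigma$ with the kernel of
$H^0(X)\to H^0(Z)$. The sum of the other summands maps isomorphically to
$H^0(Z)$, by induction on the number of cones.
\end{proof}

\begin{rem}
If $X$ is weakly normal, the case $p=0$ and (H3) show that the exponents $m$ above
are exactly the elements of $\cup_\sigma S_\sigma$. The right hand side is then
the module $A^p(X)$ of~\cite[Section 3]{Am17}, and we recover
\cite[Theorem 3.3]{Am17}.
\end{rem}


\section{Weakly toroidal varieties}


A {\em local model} for a variety $X$ at a closed point $x$ is a variety
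$X'=\Spec k[\cM]$, with a closed point $x'$ and an isomorphism of $k$-algebras
$\cO_{X,x}^\wedge\simeq\cO_{X',x'}^\wedge$. Thus $X$ is weakly toroidal if it is
weakly normal and has a local model at each closed point. By Artin
approximation~\cite[Corollary 2.6]{Ar69}, two pointed varieties with isomorphic
complete local $k$-algebras have a common \'etale neighborhood.

In~\cite[Section 4]{Am17}, weak normality is imposed on the local models instead.
This implies that $X$ is weakly normal, since the condition $\cO_X=\tO^0_X$ of
(H3) is \'etale local by (H2).

\begin{proof}[Proof of Theorem~\ref{main}]
a) Let $\epsilon\colon X_\bullet\to X$ be a smooth simplicial resolution. The
map in question is
$$
(\tO^*_X,F_{naive})=\epsilon_*(\Omega^*_{X_\bullet},F)\to
R\epsilon_*(\Omega^*_{X_\bullet},F).
$$
It is functorial, because morphisms of varieties lift to suitable resolutions. On
graded pieces it induces $h^0(\uO^p_X)\to\uO^p_X$, so we must show that
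$h^i(\uO^p_X)=0$ for $i>0$. By (H2) and Artin approximation, this can be checked
on the local models, where it is Theorem~\ref{van}.

b) We have $\cO_X=\tO^0_X$ by (H3), and $\tO^0_X\simeq\uO^0_X$ by a).

c) For every proper complex variety, the hypercohomology spectral sequence of
$(\uO^*_X,F)$ degenerates at $E_1$, and abuts to $H^*(X^{an},\C)$ with its Hodge
filtration (\cite{Del74}, \cite[4.5]{DB81}). By a), it is the spectral sequence
in the statement.
\end{proof}

The proofs of a) and b) are valid over $k$.


\subsection{Pairs}

A pair $(X,Y)$ is {\em weakly toroidal} if $X$ is weakly toroidal, and the local
models can be chosen so that the completed ideal of $Y$ corresponds to that of an
invariant closed subvariety $Y'\subseteq X'$. Put
$\tO^p_{(X,Y)}=\Ker(\tO^p_X\to\tO^p_Y)$. The Du Bois complex $\uO^*_{(X,Y)}$ is the
filtered cone of $\uO^*_X\to\uO^*_Y$, shifted by $-1$~\cite{Kov11}.

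\begin{thm}[{\cite[Section 4.1]{Am17}}]
For a weakly toroidal pair $(X,Y)$, the map
$(\tO^*_{(X,Y)},F_{naive})\to(\uO^*_{(X,Y)},F)$ is a filtered quasi-isomorphism,
and $\tO^0_{(X,Y)}$ is the ideal sheaf $\cI_Y$. If $X/\C$ is proper, then
$$
E_1^{pq}=H^q(X,\tO^p_{(X,Y)})\Longrightarrow H^{p+q}(X^{an},Y^{an};\C)
$$
degenerates at $E_1$ and induces the Hodge filtration.
\end{thm}

\begin{proof}
At $x\in Y$, the pair and its local model have a common \'etale neighborhood.
Indeed, let $B$ be the henselization of $\cO_{X,x}$. The homomorphisms
$\cO(X')\to B^\wedge$ which send the ideal of $Y'$ into $\cI_YB^\wedge$ are given
by the solutions of a finite polynomial system over $B$.
By~\cite[Theorem 1.10]{Ar69}, the given solution agrees modulo $\mathfrak m_x^2$
with a solution in $B$. The latter induces surjections
$\cO^\wedge_{X',x'}\to\cO^\wedge_{X,x}$ and
$\cO^\wedge_{Y',x'}\to\cO^\wedge_{Y,x}$. A surjection between isomorphic
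Noetherian rings is bijective, so we obtain the required neighborhood.

Theorem~\ref{van} now gives $h^i(\uO^p_X)=h^i(\uO^p_Y)=0$ for $i>0$. It also gives
$H^1(X',Y')=0$, so $\tO^p_X\to\tO^p_Y$ is onto by \eqref{les} and (H2). The first
claim follows. The second holds by (H3), as $\cO_X=\tO^0_X$ and
$\cO_Y\subseteq\tO^0_Y$. The third follows from the first and from the
corresponding statement for $(\uO^*_{(X,Y)},F)$, valid for all proper pairs
(\cite[8.1.9, 8.3.8]{Del74}; see also~\cite{Kov11}).
\end{proof}


\begin{thebibliography}{99}

\bibitem{Am17}
Ambro, F.,
{\em On toric face rings I.}
arXiv:1705.02759 (2017).

\bibitem{Ar69}
Artin, M.,
{\em Algebraic approximation of structures over complete local rings.}
Publ. Math. IHES {\bf 36} (1969), 23--58.

\bibitem{CD19}
Cisinski, D.-C.; D\'eglise, F.,
{\em Triangulated categories of mixed motives.}
Springer Monographs in Mathematics (2019).

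\bibitem{CHWW09}
Corti\~nas, G.; Haesemeyer, C.; Walker, M. E.; Weibel, C.,
{\em The $K$-theory of toric varieties.}
Trans. Amer. Math. Soc. {\bf 361} (2009), 3325--3341.

\bibitem{Dan91}
Danilov, V. I.,
{\em De Rham complex on toroidal variety.}
Lecture Notes in Math. {\bf 1479} (1991), 26--38.

\bibitem{Del74}
Deligne, P.,
{\em Th\'eorie de Hodge III.}
Publ. Math. IHES {\bf 44} (1974), 5--77.

\bibitem{DB81}
Du Bois, P.,
{\em Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere.}
Bull. Soc. Math. France {\bf 109} (1981), 41--81.

\bibitem{Fuj07}
Fujino, O.,
{\em Multiplication maps and vanishing theorems for toric varieties.}
Math. Z. {\bf 257} (2007), 631--641.

\bibitem{GNPP88}
Guill\'en, F.; Navarro Aznar, V.; Pascual Gainza, P.; Puerta, F.,
{\em Hyperr\'esolutions cubiques et descente cohomologique.}
Lecture Notes in Math. {\bf 1335} (1988).

\bibitem{HJ14}
Huber, A.; J\"order, C.,
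{\em Differential forms in the $h$-topology.}
Algebr. Geom. {\bf 1} (2014), 449--478.

\bibitem{IR07}
Ichim, B.; R\"omer, T.,
{\em On toric face rings.}
J. Pure Appl. Algebra {\bf 210} (2007), 249--266.

\bibitem{Ish85}
Ishida, M.-N.,
{\em Torus embeddings and de Rham complexes.}
Adv. Stud. Pure Math. {\bf 11} (1987), 111--145.

\bibitem{KWY26}
Kawakami, T.; Witaszek, J.; Yoshikawa, S.,
{\em Endomorphisms and higher Du Bois singularities.}
arXiv:2612.29848 (2026).

\bibitem{Kim25}
Kim, H.,
{\em Trace for the Du Bois complex.}
J. Singul. {\bf 28} (2025), 234--239.

\bibitem{Kov11}
Kov\'acs, S.,
{\em Du Bois pairs and vanishing theorems.}
Kyoto J. Math. {\bf 51} (2011), 47--69.

\bibitem{MY26}
Matsuzawa, Y.; Yoshikawa, S.,
{\em Totally invariant subsets of endomorphisms of projective space.}
arXiv:2611.36041 (2026).

\bibitem{Stee77}
Steenbrink, J. H. M.,
{\em Mixed Hodge structure on the vanishing cohomology.}
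In: Real and complex singularities, Sijthoff and Noordhoff (1977), 525--563.

\end{thebibliography}
\end{document}
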